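\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Admissible sequences for sums of projections]
{Admissible sequences for sums of projections:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaftal and Larson proved that if $A$ is a strongly convergent sum of
projections and $\xi$ is a sequence with sum $\tr(A)$ that satisfies the
Kadison condition, then $A=\sum_j\xi_jP_j$ for suitable rank-one projections
$P_j$. We prove this theorem with one explicit chain of plane rotations, which
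takes the terms of $\xi$ in their given order. The same construction serves for
every $\xi$ and for finite and infinite trace. It uses no majorization and no
earlier theorem on diagonals. When $A$ is a projection, it proves Kadison's
carpenter's theorem and gives a closed formula for a projection with
diagonal $\xi$.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Schur \cite{Schur} and Horn \cite{Horn}, majorization
determines which diagonals a selfadjoint matrix with given eigenvalues can
have. For projections on an infinite dimensional space, Kadison \cite{K1,K2}
found that the answer involves an integrality condition.

\begin{definition}\label{D:Kadison}
For a finite or infinite sequence $\xi=\langle\xi_j\rangle$ in $[0,1]$, put
\[
a:=\sum_{\xi_j\le 1/2}\xi_j,\qquad b:=\sum_{\xi_j>1/2}(1-\xi_j).
\]
Then $\xi$ satisfies the \emph{Kadison condition} if $a+b=\infty$, or if
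$a+b<\infty$ and $a-b\in\mathbb Z$.
\end{definition}

These sequences are exactly the diagonals of projections
\cite[Theorem 15]{K2}. The existence half of this statement is the
\emph{carpenter's theorem}. It was reproved by Argerami \cite{Arg} and by Bownik
and Jasper \cite{BJ}. Both proofs use majorization and treat the two
alternatives of Definition \ref{D:Kadison} separately. Bownik and Szyszkowski
\cite{BS} later showed that the projection can be chosen to depend measurably
on $\xi$.

Kaftal and Larson \cite{KL} extended the carpenter's theorem in the language of
rank-one decompositions. Let $H$ be a separable complex Hilbert space. All
series of operators below converge in the strong operator topology, and a
\emph{sum of projections} is a finite or infinite sum of projections on $H$,
not necessarily mutually orthogonal.

\begin{definition}
A sequence $\xi$ of nonnegative numbers is \emph{admissible} for
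$A\in B(H)_+$, written $\xi\in\Adm(A)$, if there are rank-one projections $P_j$
with $A=\sum_j\xi_jP_j$.
\end{definition}

Our purpose is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.10]{KL}}]\label{T:main}
If $A\in B(H)_+$ is a sum of projections, $\xi$ satisfies the Kadison
condition, and $\sum_j\xi_j=\tr(A)$, then $\xi\in\Adm(A)$.
\end{theorem}

The proof in \cite{KL} is the only earlier one that we know in this generality.
It treats the finite rank case and four infinite cases separately, and then
restores the entries $0$ and $1$. In most cases $A$ and $\xi$ are cut into
finite blocks, chosen so that the majorization theorem of Kornelson and Larson
\cite{KoL} applies. The last case needs in addition a quantitative $2\times2$
decomposition, obtained by solving a system of quadratic equations.

We replace all of this by one recursion. Write $A$ as a sum of rank-one
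projections and let $s_n=\xi_1+\dots+\xi_n$. After $n$ steps we have used
$\lceil s_n\rceil$ of these projections to produce
$\xi_1P_1+\dots+\xi_nP_n$ and a remainder of rank at most one and trace
$\lceil s_n\rceil-s_n$. Each step is a plane rotation, and a choice of phase
makes its angle independent of $A$. The Kadison condition is needed only to
show that the remainder tends to zero, and each of its two alternatives does
this through a one-line inequality.

Several ingredients have been used before. Plane rotations are the standard
tool for prescribing the diagonal of a finite matrix \cite{K1,DHST}, and Loonis
and Mary \cite[Section 5]{LM} derived from them a closed formula for a finite
projection matrix with given diagonal. The scheme of passing a remainder vector
along a chain of $2\times2$ steps and proving that it tends weakly to zero
appears in the work of Kaftal, Ng, and Zhang \cite{KNZ}. It is also how Kaftal
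and Larson handle their last case \cite[Lemma 3.12]{KL}, and our Lemma
\ref{L:chain} adapts their convergence argument. For orthonormal vectors, a
product criterion like the one in Lemma \ref{L:chain} was given by Bownik,
Jasper, and Siudeja \cite[Lemma 3.1]{BJS}, who also adjust phases when applying
it. Our contribution is the observation that a single such chain, with angles
read off from the partial sums of $\xi$, converges for every sequence
satisfying the Kadison condition and every sum of projections of the right
trace.

Section 2 defines the angles and states the resulting formula for the
carpenter's theorem. Section 3 carries out the rotations. None of the results
cited above is used in the proofs.

\section{Preliminary results on the Kadison condition}

Appending zeros affects neither the hypotheses nor the conclusion of Theorem
\ref{T:main}, so we take $\xi=\langle\xi_n\rangle_{n\ge1}$ to be an infinite
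sequence in $[0,1]$. Put $s_0=m_0=r_0=0$ and, for $n\ge1$,
\[
s_n:=\xi_1+\dots+\xi_n,\qquad m_n:=\lceil s_n\rceil,\qquad
r_n:=m_n-s_n,\qquad \eps_n:=m_n-m_{n-1}.
\]
Then $0\le r_n<1$, $\eps_n\in\{0,1\}$, and
\begin{equation}\label{e:balance}
r_n+\xi_n=r_{n-1}+\eps_n.
\end{equation}
If $\eps_n=0$, then $0\le r_n\le r_{n-1}$, and if $\eps_n=1$, then
$r_{n-1}\le r_n<1$. So $r_n$ always lies between $r_{n-1}$ and $\eps_n$, and
there is a $t_n\in[0,1]$ such that
\begin{equation}\label{e:t}
r_n=t_nr_{n-1}+(1-t_n)\eps_n,\qquad \xi_n=(1-t_n)r_{n-1}+t_n\eps_n.
\end{equation}
Here the second equation follows from the first and \eqref{e:balance}.
Explicitly, we take $t_n:=(r_n-\eps_n)/(r_{n-1}-\eps_n)$, with $0/0:=0$.

\begin{lemma}\label{L:scalar}
If $\xi$ satisfies the Kadison condition, then
\[
\lim_{n\to\infty}r_k\,t_{k+1}\cdots t_n=0\qquad\text{for every }k\ge0.
\]
\end{lemma}

\begin{proof}
Let $d(x)$ be the distance from $x$ to $\mathbb Z$, so that
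$\sum_jd(\xi_j)=a+b$. We have
\begin{equation}\label{e:two}
t_n\le 1-d(\xi_n)\qquad\text{and}\qquad t_n\,d(r_{n-1})\le d(r_n).
\end{equation}
Both follow from \eqref{e:t}: the first because $|\xi_n-\eps_n|\le1-t_n$, and
the second because $d(x)=\min\{x,1-x\}$ is concave on $[0,1]$ and
$d(\eps_n)=0$.

If $a+b=\infty$, the first inequality in \eqref{e:two} gives
\[
t_{k+1}\cdots t_n\le\exp\Big(-\sum_{j=k+1}^nd(\xi_j)\Big)\to0.
\]
Otherwise $s_n-\#\{j\le n\mid\xi_j>\frac12\}$ converges to the integer $a-b$,
and the second inequality gives
\[
d(r_k)\,t_{k+1}\cdots t_n\le d(r_n)=d(s_n)\to0.
\]
This suffices, because $0\le r_k<1$ and so $d(r_k)=0$ only when $r_k=0$.
\end{proof}

In terms of these numbers, the proof of Theorem \ref{T:main} yields the
following explicit form of the carpenter's theorem. We derive it at the end of
Section 3. For finite sequences, a formula of this kind is due to Loonis and
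Mary \cite{LM}.

\begin{corollary}\label{C:carpenter}
If $\xi$ satisfies the Kadison condition, then the real symmetric matrix $R$
with $R_{nn}=\xi_n$ and
\[
R_{kn}=(r_{k-1}-\eps_k)\sqrt{(1-t_k)\,t_kt_{k+1}\cdots t_{n-1}\,(1-t_n)}
\qquad(k<n)
\]
is a projection on $\ell^2$.
\end{corollary}

Every entry of $R$ is a Borel function of finitely many terms of $\xi$. Thus
the corollary also gives the measurable selector of \cite[Theorem 1.2]{BS}.

\section{The proof of the main theorem}

For $u\in H$, let $u\otimes u$ be the operator $x\mapsto(x,u)u$. It equals
$\|u\|^2P$ for a rank-one projection $P$ (arbitrary if $u=0$), and it does not
change when $u$ is multiplied by a scalar of modulus one. Empty products are
equal to $1$.

\begin{lemma}\label{L:chain}
Let $A=\sum_{n=1}^\infty u_n\otimes u_n\in B(H)$ and let
$\langle t_n\rangle$ be any sequence in $[0,1]$. Put $w_0:=0$ and
\begin{equation}\label{e:rotation}
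w_n:=\sqrt{t_n}\,w_{n-1}+\sqrt{1-t_n}\,u_n,\qquad
v_n:=\sqrt{1-t_n}\,w_{n-1}-\sqrt{t_n}\,u_n.
\end{equation}
If $\lim_n\|w_k\|^2\,t_{k+1}\cdots t_n=0$ for every $k$, then
$A=\sum_{n=1}^\infty v_n\otimes v_n$.
\end{lemma}

\begin{proof}
On expanding \eqref{e:rotation}, the cross terms cancel and we get
\[
v_n\otimes v_n+w_n\otimes w_n=u_n\otimes u_n+w_{n-1}\otimes w_{n-1}.
\]
Hence
$\sum_{j=1}^nv_j\otimes v_j=\sum_{j=1}^nu_j\otimes u_j-w_n\otimes w_n$.
In particular $w_n\otimes w_n\le A$, so the $w_n$ are bounded and it is enough
to show that $w_n\to0$ weakly. For $n\ge k$, iterating \eqref{e:rotation} gives
\begin{equation}\label{e:iterate}
w_n=\sqrt{t_{k+1}\cdots t_n}\;w_k
+\sum_{j=k+1}^n\sqrt{(1-t_j)\,t_{j+1}\cdots t_n}\;u_j.
\end{equation}
The sum of the squared coefficients of the $u_j$ telescopes to
$1-t_{k+1}\cdots t_n\le1$. So for $x\in H$, the hypothesis and the
Cauchy--Schwarz inequality give
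\[
\limsup_{n\to\infty}|(w_n,x)|^2\le\sum_{j>k}|(u_j,x)|^2.
\]
The right side tends to $0$ as $k\to\infty$, because
$\sum_j|(u_j,x)|^2=(Ax,x)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Split each of the projections that add up to $A$ into rank-one projections.
Since series of positive operators may be rearranged, this gives
$A=\sum_{i=1}^Nf_i\otimes f_i$ with unit vectors $f_i$ and $N=\tr(A)\le\infty$.

Let $s_n,m_n,r_n,\eps_n,t_n$ be as in Section 2. Since $s_n$ increases to $N$,
so does $m_n=\lceil s_n\rceil$, in steps of $0$ or $1$. Put $u_n:=f_{m_n}$ if
$\eps_n=1$, and $u_n:=0$ if $\eps_n=0$. Each $f_i$ is used exactly once, so
\[
A=\sum_{n=1}^\infty u_n\otimes u_n,\qquad\|u_n\|^2=\eps_n.
\]

Define $w_n$ and $v_n$ recursively by \eqref{e:rotation}, but before step $n$
multiply $u_n$ by a scalar of modulus one so that $\re(w_{n-1},u_n)=0$. This
changes neither $u_n\otimes u_n$ nor the earlier steps, and it gives
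\[
\|w_n\|^2=t_n\|w_{n-1}\|^2+(1-t_n)\eps_n,\qquad
\|v_n\|^2=(1-t_n)\|w_{n-1}\|^2+t_n\eps_n.
\]
By \eqref{e:t} and induction, $\|w_n\|^2=r_n$ and $\|v_n\|^2=\xi_n$ for all
$n$. Lemma \ref{L:scalar} now supplies the hypothesis of Lemma \ref{L:chain}.
Therefore $A=\sum_nv_n\otimes v_n=\sum_n\xi_nP_n$ with rank-one projections
$P_n$.
\end{proof}

\begin{remark}
Theorem \ref{T:main} also holds on a real Hilbert space. Suppose that
$\|w_{n-1}\|^2=r_{n-1}$. If $\eps_n=0$, put $t_n':=t_n$. If $\eps_n=1$, choose
the sign of $u_n$ so that $(w_{n-1},u_n)\le0$. The continuous function
$g(t):=\|\sqrt t\,w_{n-1}+\sqrt{1-t}\,u_n\|^2$ then satisfies
$g(t_n)\le r_n<1=g(0)$, so $g(t_n')=r_n$ for some $t_n'\in[0,t_n]$. Using
$t_n'$ in \eqref{e:rotation} gives $\|w_n\|^2=r_n$, and then
$\|v_n\|^2=r_{n-1}+\eps_n-r_n=\xi_n$. As $t_n'\le t_n$, Lemma \ref{L:scalar}
still supplies the hypothesis of Lemma \ref{L:chain}.
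\end{remark}

\begin{proof}[Proof of Corollary \ref{C:carpenter}]
The sum $N:=\sum_j\xi_j$ is infinite or an integer, because when finite it
equals $a-b+\#\{j\mid\xi_j>\frac12\}$. Run the proof of Theorem \ref{T:main}
with $N$ orthonormal vectors $f_i$. Then $A$ is a projection and the $u_n$ are
mutually orthogonal, so no change of phase is needed. The operator
$T\colon H\to\ell^2$, $Tx:=\langle(x,v_n)\rangle_n$, satisfies $T^*T=A$.
Hence $TT^*$ is a projection. Its matrix entries are the numbers $(v_n,v_k)$,
so its diagonal is $\xi$. For $k<n$, since $v_k\perp u_j$ for all $j>k$,
equations \eqref{e:rotation} and \eqref{e:iterate} give
\begin{align*}
(v_n,v_k)&=\sqrt{(1-t_n)\,t_{k+1}\cdots t_{n-1}}\;(w_k,v_k),\\
(w_k,v_k)&=\sqrt{t_k(1-t_k)}\;(r_{k-1}-\eps_k).
\end{align*}
Thus $TT^*=R$.
\end{proof}

\end{document}
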